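\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Exact Sampling of Square-Tiled Surfaces\\ in an Arbitrary Abelian Stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square-tiled surface with $N$ squares is a transitive pair of permutations, and its stratum records the cycle type of their commutator. We show that an exactly uniform surface with $N$ squares in any prescribed stratum of Abelian differentials can be generated in expected time polynomial in $N$. The exponent does not depend on the genus $g$ or on the stratum. The earlier methods known to us take superpolynomial time when $g$ grows with $N$. We use acceptance/rejection under a new upper bound on the number of surfaces, which is within a polynomial factor of the truth for all $N$ and all strata. The expected number of rounds is $O(N^3g^{O(1)})$. The same rounds give a fully polynomial randomized approximation scheme for the number of surfaces, and for the Hurwitz numbers of the torus with one branch point of arbitrary type. Our exponent is very large, so the result settles the complexity of the problem without giving a practical generator.
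\end{abstract}

\section{The Problem.}

Take unit squares numbered by $[N]=\{1,\dots,N\}$ and two permutations $x,y\in S_N$. Glue the right side of square $p$ to the left side of $x(p)$, and its top side to the bottom side of $y(p)$. When $\langle x,y\rangle$ is transitive, the result is a \emph{square-tiled surface}. A cycle of length $\kappa+1\ge2$ of the commutator $yxy^{-1}x^{-1}$ is a cone point of angle $2\pi(\kappa+1)$. The list $(\kappa_1,\dots,\kappa_d)$ is the \emph{stratum} of the surface, and $\sum\kappa_j=2g-2$, where $g$ is the genus.

Fix a stratum with $g\ge2$ and let $s=\sum(\kappa_j+1)$, so that $3\le s\le 4g-4$. Let $N\ge s$, and fix $c\in S_N$ whose nontrivial cycles have lengths $\kappa_j+1$ and cover $[s]$. Products of permutations are read from right to left. We wish to sample uniformly from
$$\Omega=\{(x,y)\in S_N^2:\ yxy^{-1}=cx,\ \ \langle x,y\rangle\text{ is transitive}\}.$$

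Square-tiled surfaces are the integer points of the strata of Abelian differentials, and counting them gives the Masur--Veech volumes \cite{zorich,eo}. Their statistics have been measured experimentally in order to estimate these volumes \cite{dgzz}. Eskin and Okounkov \cite{eo} count them through sums over partitions, and Aggarwal \cite{aggarwal} found the large genus asymptotics of the volumes. Neither result supplies a sampler.

Random surfaces are easy to produce if the stratum is left free. One can take $x$ and $y$ uniform \cite{shrestha}, or prescribe the cycle type of $x$ \cite{fitzhugh}. But a given stratum can have probability $N^{-\Omega(N)}$ in the uniform model. For a fixed stratum one can list all the separatrix diagrams of Kontsevich and Zorich \cite{kz}, but their number can grow factorially with $g$.

Markov chains are the other natural approach. Delecroix and Legrand-Duchesne \cite{dl} study the moves called cylinder shears, and name random generation as one motivation for such questions. They prove connectivity in the hyperelliptic components of Abelian strata and in some cases of genus zero. They give no bound on the mixing time.

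This leaves two questions. Can $\Omega$ be sampled, exactly or even approximately, in time polynomial in both $N$ and $g$? Can $|\Omega|$ be estimated to any given relative accuracy in polynomial time? We answer both in the affirmative, with no restriction on $N$ or on the stratum.

\subsection{An Upper Bound.}

A conjugacy class and the centralizer of one of its elements have sizes whose product is $N!$. So each cycle type of $x$ accounts for at most $N!$ pairs, and $|\Omega|\le p(N)N!$, where $p(N)$ is the number of partitions of $N$. Guessing the cycle type turns this into a sampler with running time $e^{O(\sqrt N)}$. We replace $p(N)$ by a polynomial.

\begin{lem}\label{lem:upper}
There is an absolute integer constant $a$ such that, for every stratum and every $N\ge s$,
$$|\Omega|\le M:=(1+s)^aN^3\,N!.$$
\end{lem}

We prove this by building a surface through a sequence of small random choices, in such a way that every member of $\Omega$ is reached with probability exactly $1/M$. The bound then yields both a sampler and an estimator. Huber \cite{huber} used an upper bound on the permanent in this way for perfect matchings.

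\paragraph{Zagier's Inequality.}
Zagier \cite{zagier} proved that an even permutation of $[N]$ that moves exactly $s$ points can be written as a product of two $N$-cycles in at least $2(N-1)!/(s+2)$ ways. Our $c$ is even, so at least this many $N$-cycles $x$ make $cx$ an $N$-cycle. Each admits $N$ choices of $y$, and the resulting pairs are transitive. Hence
\begin{equation}\label{eq:lower}
|\Omega|\ge \frac{2\,N!}{s+2}.
\end{equation}
This is the count of one-cylinder surfaces; compare \cite{dgzz}.

\section{The algorithm.}

We first cut the surface into horizontal cylinders. What follows is the usual cylinder decomposition \cite{kz,zorich}, written in terms of permutations.

Let $s\le n\le N$, and regard $c$ as a permutation of $[n]$. For $x\in S_n$ write $x'=cx$. The cycles of $x$ are \emph{bottoms} and the cycles of $x'$ are \emph{tops}; these are the two \emph{sides}. A cycle that misses $[s]$ on one side is also a cycle on the other side.

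A \emph{diagram} $D=(x,\varphi)$ on $[n]$ consists of an $x\in S_n$ all of whose cycles meet $[s]$, and a length-preserving bijection $\varphi$ from bottoms to tops. A bottom $T$ and the top $\varphi(T)$ are \emph{partners}, and together they form a \emph{cylinder}. The diagram is \emph{connected} if the relations ``share a point'' and ``are partners'' connect all its bottoms and tops. We write $k$ for the number of cylinders and $w_1,\dots,w_k$ for the lengths of their bottoms. The \emph{padded width} of a cycle of length $w$ is $u=w+n/s$. Since $k\le s$,
\begin{equation}\label{eq:sumu}
u_1+\dots+u_k\le 2n.
\end{equation}

A \emph{blueprint} consists of:
\begin{itemize}
\item an integer $n$ and a connected diagram on $[n]$;
\item heights $h(T)\ge1$ for the bottoms, with $\sum_T h(T)|T|=N$;
\item twists, that is, bijections $\tau_T:T\to\varphi(T)$ with $\tau_Tx=x'\tau_T$;
\item a permutation $\gamma\in S_N$ that fixes $[s]$ pointwise.
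\end{itemize}
There are $|T|$ choices for $\tau_T$. To assemble a blueprint, identify $n+1,\dots,N$ in a fixed way with the pairs $(p,j)$, where $p\in T$ and $1\le j<h(T)$. Write $(p,0)=p$. Put $x(p,j)=(x(p),j)$ and $y(p,j)=(p,j+1)$, except that $y(p,h(T)-1)=\tau_T(p)$. Finally, conjugate $x$ and $y$ by $\gamma$.

\begin{lem}\label{lem:blue}
Every blueprint assembles to a member of $\Omega$. Every member of $\Omega$ comes from exactly $(n-s)!$ blueprints, all with the same $n$.
\end{lem}

\begin{proof}
The relation $yx=cxy$ is immediate from the construction, and $\gamma$ commutes with $c$. Before conjugation, the sets invariant under $x$ and $y$ correspond to the unions of bottoms that are also unions of tops and are closed under $\varphi$. So transitivity is equivalent to connectedness.

Now let $(x,y)\in\Omega$. Let $U$ be the union of the cycles of $x$ that meet $[s]$. It is also the union of the cycles of $x'$ that meet $[s]$. For a cycle $T\subseteq U$ of $x$, let $h(T)$ be the least $h\ge1$ such that $y^h(T)$ meets $[s]$. The permutation $y$ carries cycles of $x$ to cycles of $x'$. By induction, $y^j(T)$ is a cycle of both for $1\le j<h(T)$, and $\varphi(T):=y^{h(T)}(T)$ is a cycle of $x'$.

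If $y^j(T)=y^{j'}(T')$ with $j<j'$, then $y^{j'-j}(T')$ meets $[s]$. By the minimality of the heights, the cycles $y^j(T)$ with $0\le j<h(T)$ are therefore distinct, and $\varphi$ is injective. Comparing total lengths shows that $\varphi$ is onto the cycles of $x'$ in $U$. The union of all the $y^j(T)$ is then invariant under $x$ and $y$, so it is $[N]$.

A blueprint for $(x,y)$ must have $n=|U|$, and $\gamma$ must restrict to a bijection $[n]\to U$ that fixes $[s]$. Each of these $(n-s)!$ bijections determines exactly one blueprint, through $\varphi$, $h$, the twists $y^{h(T)}$, and $\gamma(p,j)=y^j(\gamma(p))$.
\end{proof}

\subsection{Building a Diagram.}

We assign the values of $x$ one at a time. Assigning $x(p)$ also assigns $x'(p)$, and we call this the \emph{arc} of $p$. When $m$ arcs are unassigned, each side consists of some finished cycles and exactly $m$ paths. A lone point counts as a path.

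Two distributions on $[n]$ are used, one for points and one for lengths:
$$\nu(p)=\frac1{2n}+\frac{\mathbf 1(p\le s)}{2s},\qquad
\lambda(\ell)=\frac{1}{\Lambda\,(\ell+n/s)}.$$
Here $\Lambda$ normalizes $\lambda$. Comparison with an integral gives $\Lambda\le L:=\ln(1+s)$. A cycle $C$ of a diagram with padded width $u$ satisfies
\begin{equation}\label{eq:nu}
\nu(C)\ge \frac{u}{2n},\qquad \lambda(|C|)\ge\frac1{Lu}.
\end{equation}

To \emph{trace} a cycle of length $\ell$ from a point $v$ on a given side, take the path through $v$ on that side. While it has fewer than $\ell$ points, extend it at its end in one of two ways, using a parameter $\sigma$ fixed below.
\begin{itemize}
\item \emph{Ordinary step} (probability $1-\sigma$). Join it to the first point of a uniform one of the $m$ paths on that side.
\item \emph{Shortcut} (probability $\sigma$). Join it to $c(v_0)$, where $v_0$ is the first point of $[s]$ on the path.
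\end{itemize}
When the path has exactly $\ell$ points, a \emph{closing step} joins its end to its beginning. The trace fails if the path closes early or becomes too long. Here and below, any impossible instruction is also a failure.

The routine {\sc Build}$(n)$ is as follows.
\begin{enumerate}
\item Choose $k$ uniformly from $[s]$, and set $\sigma=k/(2n)$.
\item For $1\le i\le\log_2(4k)$, choose $b_i$ uniformly from $\{0,\dots,\lfloor 4k2^{-i}\rfloor\}$, draw $b_i$ independent points from $\nu$, and sort them in increasing order. Concatenate these groups into a list of \emph{seeds}.
\item Repeatedly choose one of 11 instructions uniformly. One is \emph{stop}. Each of the others traces a cycle on one of the two sides, according to one of the rows below. A \emph{candidate} is a finished, unpaired cycle on the other side. If a partner is selected, the trace uses its length, and the two cycles are then paired. The \emph{last point} is the point whose arc was assigned most recently.
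\begin{center}
\begin{tabular}{|l|l|l|}
\hline
kind & starting point & length or partner\\
\hline
seed-new & next seed & length drawn from $\lambda$\\
seed-match & next seed & uniform candidate\\
follow-new & last point & length drawn from $\lambda$\\
follow-match & last point & candidate, weighted by padded width\\
link & drawn from $\nu$ & the candidate through the last point\\
\hline
\end{tabular}
\end{center}
\item After \emph{stop}, complete $x$ uniformly at random, and pair the unpaired bottoms and tops by a uniform bijection. Fail unless the result is a connected diagram $D$.
\item Give each cycle $C$ a \emph{mark} $\beta(C)\in C$. Let $\mathcal K$ be the set of cycles traced from a seed or by a link. These are marked by their starting points. Every other cycle gets an independent mark drawn from $\nu$ conditioned on $C$.
\end{enumerate}

The \emph{script} of a run is the record of its random choices in steps 1--4, where the seeds are recorded after sorting. Let $q$ be the probability of the script, and put
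$$\rho=q\prod_{C\in\mathcal K}\frac{\nu(C)}{\nu(\beta(C))}.$$
In Section~\ref{sec:script} we attach a \emph{canonical script} to every connected diagram $D$ with any marks $\beta$. It is computable in polynomial time, it builds $D$, and it gives the cycles in $\mathcal K$ their marks $\beta$.

Set $z=N/(N+s)$ and define
$$\pi(D)=\frac{3^k\prod_i u_i}{(1+s)^a\,n^2\,n!},\qquad
\theta(D)=\frac{(n-s)!\,\pi(D)\,z^{N-n}}{N\,(N-s)!}\prod_i\frac{1-z^{w_i}}{w_i}.$$
Figure~\ref{fig:alg} gives the whole sampler.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|}
\hline
{\bf Generate Random Square-Tiled Surface}\\[3pt]
{\em Input:} $N$ and $c$.\quad {\em Output:} $(x,y)\in\Omega$.\\[3pt]
{\bf Repeat} the following round, abandoning it at any failure:\\
\quad 1. {\bf Choose} $n$ uniformly from $[N]$. Fail if $n<s$.\\
\quad 2. {\bf Run} {\sc Build}$(n)$ to get $D$, $\beta$ and a script.\\
\quad 3. Fail unless this is the canonical script of $(D,\beta)$.\\
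\quad 4. Continue with probability $\pi(D)/\rho$, and otherwise fail.\\
\quad 5. {\bf Choose} independent heights, $P(h_i=h)=(1-z^{w_i})z^{w_i(h-1)}$.\\
\quad\quad\ Fail unless $\sum_i h_iw_i=N$.\\
\quad 6. {\bf Choose} the twists and $\gamma$ uniformly.\\
\quad 7. With probability $1/(M\theta(D))$, {\bf return} the assembled pair.\\
\hline
\end{tabular}
\end{center}
\caption{The sampler}\label{fig:alg}
\end{figure}

The algorithm makes sense only if the numbers in lines 4 and 7 are at most 1. Line 4 is the difficulty. A closing step gains a factor of $m$ over a uniform choice of arc, and these gains must pay for the twists. If the cycles are traced in a careless order, $m$ can be tiny, or a cycle can be finished by the arcs of other cycles and gain nothing. Guessing a good order outright costs a factorial in $k$, which is too much. The canonical script uses a good order that costs only $e^{O(k)}$ to guess.

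\section{Analyzing the algorithm.}

\begin{lem}\label{lem:goal}
For a suitable absolute constant $a$, every connected diagram $D$ on $[n]$ satisfies:
\begin{enumerate}
\item[(i)] $M\theta(D)\ge1$;
\item[(ii)] for all marks $\beta$, the canonical script of $(D,\beta)$ has $\rho\ge\pi(D)$.
\end{enumerate}
\end{lem}

Suppose this is proved. Given $n$, lines 2--4 produce $(D,\beta)$ with probability
$$q\prod_{C\notin\mathcal K}\frac{\nu(\beta(C))}{\nu(C)}\cdot\frac{\pi(D)}{\rho}
=\pi(D)\prod_{C}\frac{\nu(\beta(C))}{\nu(C)}.$$
Summing over $\beta$, they produce $D$ with probability $\pi(D)$. Lines 1--6 therefore produce each blueprint with probability $\theta(D)/(n-s)!$. By Lemma~\ref{lem:blue}, a round returns each member of $\Omega$ with probability exactly $1/M$. So the output is uniform, and Lemma~\ref{lem:upper} follows.

Part (i) is a short calculation. Put $t=n/N$. Then
$$\frac{N!\,(n-s)!}{n!\,(N-s)!}\ge t^{-s},\qquad z^{N-n}\ge e^{-s(1-t)}.$$
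Also $z^{-w}\ge1+ws/N$, which gives
$$\frac{u(1-z^w)}{w}\ge\frac{w+n/s}{w+N/s}\ge t.$$
Since $te^{1-t}\le1$ and $k\le s$, we obtain
$$M\theta(D)\ge(3t)^k(te^{1-t})^{-s}\ge(3t)^k(te^{1-t})^{-k}=(3e^{t-1})^k\ge1.$$
The next two subsections prove (ii).

\subsection{The Canonical Script.}\label{sec:script}

Fix $(D,\beta)$. All arbitrary choices below are made by a fixed polynomial-time rule.

Form a multigraph on the $2k$ cycles of $D$ in which the arc of $p$ is an edge between the bottom and the top that contain $p$. Call its components \emph{pieces}, and let $r$ be their number. Since $D$ is connected, we can choose $r-1$ pairs of partners that connect the pieces. Add these as edges, called \emph{links}, and let $G$ be the resulting graph. Every link is a bridge, and every vertex has at most one link. In particular:
\begin{quote}
$(*)$ If $G[W]$ is connected, then the vertices of $W$ in any one piece are connected by arcs of $G[W]$.
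\end{quote}
Call a nonempty set $W$ \emph{good} if $G[W]$ is connected and every vertex of $W$ lies on an arc of $G[W]$. Let $A(W)$ be the number of arcs in $G[W]$. The full vertex set is good and has $n$ arcs.

We first find sets whose arcs can be held in reserve.

\begin{lem}\label{lem:halve}
A good set $W$ with $|W|\ge3$ contains a good set $W'$ such that $|W'|\le\max(2,|W|/2)$ and $A(W')\ge A(W)/105$.
\end{lem}

\begin{proof}
Let $j=|W|$. If $j=3$, take the two vertices joined by the most arcs. Otherwise, walk around a spanning tree of $G[W]$. This lists all of $W$ in a sequence of $2j-1$ terms, with consecutive terms adjacent. Since $14\lfloor j/4\rfloor\ge2j$, the sequence splits into at most 14 intervals of at most $j/4$ terms each.

Assign each arc to a pair of intervals, possibly equal, that contain its two ends. There are at most 105 pairs, so some pair receives at least $A(W)/105$ arcs. The union of that pair is connected and has at most $j/2$ vertices. Delete from it the vertices that lie on none of its arcs. They have degree one, so what remains is good.
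\end{proof}

Iterating gives good sets $W_0\supset W_1\supset\dots\supset W_I$, where $W_0$ is the full vertex set and $|W_I|=2$. For $1\le i\le I$,
\begin{equation}\label{eq:nest}
|W_{i-1}|\le4k2^{-i},\qquad A(W_i)\ge105^{-i}n.
\end{equation}

Within each layer we use a variant of Pr\"ufer's leaf-removal order \cite{prufer}. Order the cycles by their marks, breaking ties by side. \emph{Phase $i$} starts with $W=W_{i-1}$ and repeats the following \emph{move} until $W=W_i$.
\begin{quote}
Choose the least $X\in W\setminus W_i$ that is not a cut vertex of $G[W]$, and remove it. If some remaining vertex $Z$ now lies on no arc, remove $Z$ too.
\end{quote}
The move is \emph{double} if such a $Z$ exists, and \emph{single} otherwise. We call $X$ a \emph{record} if it exceeds every vertex chosen as $X$ earlier in the phase.

\begin{lem}\label{lem:moves}
\begin{enumerate}
\item[(a)] A move is always available, and it leaves a good set containing $W_i$. The vertex $X$ has no link in $G[W]$.
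\item[(b)] In a double move, $X$ and $Z$ are the last two vertices of their piece. Moreover $Z$ is linked to its partner, which is not removed by the move.
\item[(c)] Suppose $X$ is not a record, and let the preceding move have chosen $X^-$. If that move was single, all the arcs then remaining at $X^-$ went to $X$. If it was double, $X$ is the partner of its $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $W$ is good and properly contains $W_i$. Extend a spanning tree of $G[W_i]$ to one of $G[W]$. The larger tree has a leaf outside $W_i$, and this leaf is not a cut vertex. So $X$ exists. It lies on an arc of $G[W]$. If it also had a link there, it would be a cut vertex, because links are bridges.

The graph $G[W-X]$ is connected. Suppose $Z$ lies on none of its arcs. Then $Z$ is in the piece of $X$, and $Z\notin W_i$ because $W_i$ is good. By $(*)$, $Z$ is the only vertex of that piece in $W-X$. In particular it is unique. By connectedness it has a link in $G[W-X]$, and this is its only edge there. So $W-X-Z$ is good. This proves (a) and (b).

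For (c), we prove the following by induction over the moves of the phase. After each move, at most one vertex of $W\setminus W_i$ is both a non-cut vertex and smaller than the latest record, and any such vertex is related to that move as in (c).

Just before a move, its $X$ is the only non-cut vertex of $W\setminus W_i$ that is at most the latest record, counting $X$ itself as a possible record. This follows from the minimality of $X$ if $X$ is a record, and from the induction hypothesis otherwise. Now suppose a cut vertex $Y$ stops being one after the move. Then a whole component of $G[W]-Y$ has been removed. The removed set is connected, so it equals this component, and $Y$ is its only neighbor in $W$. Thus $Y$ is unique and has the stated form.
\end{proof}

The canonical script has one trace for each move. It uses the true value of $k$. The number $b_i$ is the number of records in phase $i$, with $b_i=0$ for $i>I$, and the seeds are the marks of the records. These are in sorted order within each phase, and (\ref{eq:nest}) shows that $b_i$ is in the allowed range.

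The trace for a move builds the cycle $X$ of $D$. Afterwards, the unassigned arcs are exactly those of $G[W]$. As $W$ is good, the finished cycles are exactly the removed ones. The trace is \emph{new} if the partner of $X$ is still in $W$. Otherwise it is a \emph{match}, and it selects that partner. Its starting point is chosen as follows.
\begin{itemize}
\item A record starts from its seed.
\item A non-record after a single move starts from the last point. This point lies on $X$ by Lemma~\ref{lem:moves}(c).
\item A non-record after a double move uses a link instruction, starting from $\beta(X)$. The last point lies on the $Z$ of that move, which is the partner of $X$. This trace counts as a match.
\end{itemize}

All non-closing steps are ordinary, with one exception. Suppose a double move removes an entire piece, which then has just the two vertices $X$ and $Z$. None of its arcs has yet been assigned. The two cycles have the same set of points, which is invariant under $x$ and $cx$, and hence under $c$. Let $v_0$ be the first point of $[s]$ met in tracing $X$. Then $c(v_0)$ is another point of $X\cap[s]$, so it is entered later, by a non-closing step. We make that step a shortcut.

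After the last move the script stops, and completes $x$ and $\varphi$ as in $D$. At that time only the two cycles of $W_I$ and their partners are unpaired.

\subsection{The Probability of the Script.}

We bound $\rho$ from below by going through the choices in {\sc Build}.

\paragraph{Initial choices and instructions.}
The value of $k$ has probability $1/s$. The numbers $b_i$ have probability at least $\prod_i(1+4k2^{-i})^{-1}\ge e^{-4k}$. There are at most $2k$ instructions, so they have probability at least $11^{-2k}$. The final pairing has probability at least $1/2$.

\paragraph{Seeds.}
A point is the mark of at most two cycles. So the $i$th sorted group has probability at least $b_i!\,2^{-b_i}$ times the product of $\nu$ over its seeds. We have
$$b_i!\ge(k2^{-i})^{b_i}e^{-k2^{-i}},\qquad \sum_i b_i\le2k,\qquad \sum_i ib_i\le 8k,$$
where the last bound uses (\ref{eq:nest}). Hence the seeds have probability at least
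$$2^{-10k}e^{-k}\prod_{X\text{ a record}}k\,\nu(\beta(X)).$$

\paragraph{Arcs.}
As the arcs are assigned, $m$ runs through $n,n-1,\dots,1$. An ordinary step has probability $(1-\sigma)/m$, a shortcut has probability $\sigma$, and a closing step has probability 1. The final completion has probability $1/m!$. The product is at least
$$\frac{(1-\sigma)^n}{n!}\prod_{\text{shortcuts}}\sigma m\prod_{\text{closing steps}}m .$$
Since $\sigma\le1/2$, we have $(1-\sigma)^n\ge e^{-k}$. Throughout phase $i$ we have $m\ge105^{-i}n$. That phase has at most $4k2^{-i}$ moves, each with one closing step and at most one shortcut. So if there are $J$ shortcuts in all, the product is at least
$$\frac{e^{-k}\,105^{-16k}}{n!}\Bigl(\frac k2\Bigr)^{J}n^{\#\text{moves}}.$$

\paragraph{The factor of each move.}
In passing from $q$ to $\rho$, each $\nu(\beta(X))$ with $X\in\mathcal K$ is replaced by $\nu(X)$. For each move we now collect its starting point, its length or partner, and its factor $n$ from the arcs. Let $u$ be the padded width of $X$. There are at most $k$ candidates, and by (\ref{eq:sumu}) their padded widths sum to at most $2n$. With (\ref{eq:nu}) this gives the following lower bounds.
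\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
kind & start & length or partner & product, times $n$\\
\hline
seed-new & $ku/(2n)$ & $1/(Lu)$ & $k/(2L)$\\
follow-new & $1$ & $1/(Lu)$ & $n/(Lu)\ge (k/L)\,e^{-ku/n}$\\
seed-match & $ku/(2n)$ & $1/k$ & $u/2$\\
follow-match & $1$ & $u/(2n)$ & $u/2$\\
link & $u/(2n)$ & $1$ & $u/2$\\
\hline
\end{tabular}
\end{center}
Each cylinder has at most one new trace, so by (\ref{eq:sumu}) the factors $e^{-ku/n}$ multiply to at least $e^{-2k}$. By Lemma~\ref{lem:moves}(b), a cycle removed as $Z$ always leaves before its partner. Hence every cylinder disjoint from $W_I$ has exactly one match. At most two cylinders meet $W_I$, and they have $u\le2n$.

Let $F$ be the number of new traces. We check below that $F+J\le k$. Since $L>1$, multiplying all the bounds gives
\begin{equation}\label{eq:rho}
\frac{\rho}{\pi(D)}\ \ge\ \frac{(1+s)^a}{8s}\;B^{-k}\Bigl(\frac kL\Bigr)^{F+J},
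\end{equation}
where $B$ is any constant with $B\ge 3\cdot 2^{12}\cdot 11^2\cdot e^8\cdot105^{16}$. We may take $B=10^{43}$.

\paragraph{Counting the gains.}
We claim that
\begin{equation}\label{eq:gains}
k/3-1\le F+J\le k.
\end{equation}
A good set never contains exactly one vertex of a piece. So every piece other than the one containing $W_I$ ends in a double move, and there are exactly $r-1$ double moves. Each cylinder, unless it is $W_I$ itself, has a first cycle to be removed. That cycle is either the $X$ of a new trace or the $Z$ of a double move, and every such $X$ or $Z$ arises in this way. Thus
$$k-1\le F+r-1\le k.$$
As $J\le r-1$, the upper bound in (\ref{eq:gains}) follows.

Let $r_2$ be the number of pieces with two vertices. Then $J\ge r_2-1$. All other pieces have at least three vertices, so $2k\ge3r-r_2$. Therefore
$$F+J\ge k-r+r_2-1\ge k-\frac{2k+r_2}3+r_2-1\ge\frac k3-1,$$
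which proves (\ref{eq:gains}).

To finish, note that $(k/R)^k\ge k!/R^k\ge e^{-R}$ for every $R>0$. If $k\ge L$, then (\ref{eq:gains}) and $k/L\le s$ give
$$B^{-k}\Bigl(\frac kL\Bigr)^{F+J}\ge\frac1s\Bigl(\frac{k}{B^3L}\Bigr)^{k/3}\ge\frac{e^{-B^3L}}{s}.$$
If $k<L$, the left side is at least $(k/(BL))^k\ge e^{-BL}$. In both cases (\ref{eq:rho}) is at least $(1+s)^{a-B^3}/(8s^2)$. This is at least 1 for $a=B^3+4$, which completes the proof of Lemma~\ref{lem:goal}.

\subsection{Running Time.}

Every trace assigns at least one arc or fails, so {\sc Build} executes at most $n+1$ instructions. The canonical script needs only spanning trees and cut vertices in a graph with $O(N)$ edges. A height larger than $N$ causes failure and need not be generated in full. All probabilities used are explicit rationals with polynomially many bits, so they can be realized exactly with fair coins in expected polynomial time.

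A round therefore takes expected polynomial time. By (\ref{eq:lower}), it succeeds with probability
\begin{equation}\label{eq:succ}
\frac{|\Omega|}{M}\ge\frac{2}{(s+2)(1+s)^aN^3}.
\end{equation}
Recalling that $s\le\min(N,4g-4)$, we arrive at the main result.

\begin{thm}\label{thm:sample}
For every stratum of Abelian differentials of genus $g\ge2$ and every $N\ge s$, the algorithm of Figure~\ref{fig:alg} returns an exactly uniform member of $\Omega$. The expected number of rounds is $O(N^3g^{a+1})$, and the expected running time is $N^{O(1)}$. All constants are absolute.
\end{thm}

\subsection{Estimating the Number of Surfaces.}

The rounds are independent trials with success probability $|\Omega|/M$. So $M$ times the observed fraction of successes is an unbiased estimate of $|\Omega|$. Chernoff's bound \cite{chernoff} states that for $0<\epsilon<1$, a binomial variable with mean $\mu$ differs from $\mu$ by more than $\epsilon\mu$ with probability at most $2e^{-\epsilon^2\mu/3}$. Combining it with (\ref{eq:succ}) gives the following.

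\begin{thm}\label{thm:count}
For $0<\epsilon,\delta<1$, the number $|\Omega|$ can be estimated to relative error $\epsilon$, with probability at least $1-\delta$, in expected time $N^{O(1)}\epsilon^{-2}\log(2/\delta)$.
\end{thm}

\section{Unlabelled Surfaces.}

So far the squares have carried labels. Two pairs describe isomorphic surfaces when they are simultaneously conjugate. Let $\mathcal Z_N$ be the centralizer of $c$ in $S_N$, and let $\Aut(x,y)$ be the centralizer of $\langle x,y\rangle$. The isomorphism class of $(x,y)\in\Omega$ has exactly $|\mathcal Z_N|/|\Aut(x,y)|$ representatives in $\Omega$. Thus $|\Omega|/|\mathcal Z_N|$ counts surfaces with weight $1/|\Aut|$. This is the Hurwitz number of connected degree $N$ covers of the torus with one branch point of type $c$, and Theorem~\ref{thm:count} approximates it.

The weights are easily removed. By transitivity, an automorphism is determined by the image of the point 1, and this image lies in $[s]$. So $|\Aut(x,y)|\le s$, and the group can be listed in polynomial time. Keep the output of a round with probability $|\Aut(x,y)|/s$. Every isomorphism class is then returned with the same probability $|\mathcal Z_N|/(sM)$, and the success probability falls by a factor of at most $s$.

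One can also allow at most $N$ squares, as in the definition of Masur--Veech volumes. The ratio $M/|\mathcal Z_N|$ is proportional to $f(N)=N^3N!/(N-s)!$, which increases with $N$. Choose $N'$ uniformly from $\{s,\dots,N\}$, run one round as above with $N'$ squares, and keep its output with probability $f(N')/f(N)$. Again all classes are returned with the same known probability, and the success probability falls by a further factor of at most $N$. Hence Theorems~\ref{thm:sample} and~\ref{thm:count} also hold, up to polynomial factors, for isomorphism classes with exactly $N$ squares and for those with at most $N$ squares.

Several questions remain. The value of $a$ above is astronomical, because we charged every cylinder the worst-case constant. It would be useful to find a version with a small exponent. We sample from a whole stratum and do not treat its connected components separately. We also do not treat strata of quadratic differentials. Finally, a sampler that outputs cylinder data in time polynomial in $g$ and $\log N$ would reach values of $N$ that are exponential in the genus.

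\end{document}
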